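\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{defn}[prop]{Definition}

\newcommand{\cc}{\mathbb C}
\newcommand{\qq}{\mathbb Q}
\newcommand{\sO}{\mathcal O}
\newcommand{\sA}{\mathcal A}
\newcommand{\sM}{\mathcal M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ch}{ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Supp}{Supp}
\numberwithin{equation}{subsection}

\title[Stable pairs via the determinant]{Stable pairs on 4-folds via the map to the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gholampour, Jiang and Lo that the moduli space of 2-dimensional stable pairs on a nonsingular projective 4-fold is a moduli space of polynomial stable complexes with trivial determinant. Over any base of finite type, a trivialization of the determinant extends to a morphism from the complex to the structure sheaf, and the stable pair is its cone. The same construction gives the openness of stability in rank one and the projectivity of the moduli space of complexes.
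\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pandharipande and Thomas \cite{PT} obtained a virtual cycle for stable pairs $(F,s)$ on a 3-fold by showing that a pair has the same deformations as the complex $[\sO_X\to F]$ with fixed determinant. Bayer \cite{Bay} characterized these complexes by a \emph{polynomial stability condition}. For 2-dimensional sheaves on a nonsingular projective 4-fold $X$, Gholampour, Jiang and Lo \cite[Theorem 2.19]{GJL} proved the corresponding isomorphism
$$P(X,\Ch)\cong \sM^{Z_P}_{\sO_X}(X,\Ch')$$
between Le Potier's space of limit stable pairs and the stack of $Z_P$-stable complexes with trivialized determinant. Bae, Kool and Park \cite[Theorem 1.4]{BKP} proved it for three kinds of 2-dimensional pairs, on varieties of dimension at least 4. The purpose of this paper is to give a simpler proof of the isomorphism above (\emph{Theorem \ref{thm_main}}).

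The difficulty is to turn a family of complexes $I$, over a possibly nonreduced base $T$, into a family of pairs. The proofs of \cite[Theorem 2.7]{PT} and \cite[Proposition 2.18]{GJL} do this by studying the sheaf $H^0(I)$, which need not be flat over $T$. They show that it is torsion free, and that it is flat outside codimension 3. Two applications of Koll\'ar's \cite[Lemma 6.13]{Kol} and its proof then show that its double dual is a line bundle, so that $H^0(I)$ is the ideal of a subscheme $W$. The sheaf $F$ is built as an extension of $H^1(I)$ by $\sO_W$. Finally, $F$ is shown to be flat by comparing it with pairs already given on the fibers. In \cite{GJL} those pairs come from a separate construction.

We need neither these properties of $H^0(I)$ nor Koll\'ar's lemma. Outside a subset of codimension 2 in each fiber, $I$ is a line bundle, and hence is equal to $\det I$. One exact sequence extends this equality to a bijection
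$$\Hom(I,\sO_{X\times T})\cong\Hom(\det I,\sO_{X\times T})$$
(\emph{Proposition \ref{prop_det}}). A trivialization of $\det I$ therefore gives a morphism $I\to\sO_{X\times T}$, and we define $F$ as its cone. Cones commute with derived restriction, so $F$ can be recognized as a flat family of stable pairs by looking at its fibers. This inverts the functor from pairs to complexes directly, for single objects and families at once, with no deformation theory.

The argument does not assume that the stack of stable complexes is algebraic or bounded. Both properties follow from the theorem, and the openness of stability follows from the same cone (\emph{Proposition \ref{prop_open}}). Thus the valuative argument and the adaptation of Maruyama's boundedness theorem in \cite[\S\S 2.4--2.5]{GJL} are not needed for this isomorphism. They are also used there for higher ranks, which we do not discuss.

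Several ingredients are borrowed. Mapping a rank one \emph{sheaf} to its determinant is a classical idea; see \cite{Mac, Fog, Kol}. The vanishing of $\Ext^{\le 2}(H^1(I),\sO)$, the recovery of a pair as a cone, and the use of $\Hom(H^1(I),F)=0$ all occur in \cite[\S\S 1.4, 2.2]{PT}. Lemma \ref{lem_stab} is the rank one case of \cite[Proposition 2.6]{GJL}, modeled on \cite{Bay}, and we reprove it. The simplification comes from mapping the \emph{complex} to its determinant at the outset. The comparison of proofs above is with \cite{PT} and \cite{GJL}; of \cite[Theorem 1.4]{BKP} we have consulted only the statement.

In \S\ref{sec_moduli} we set up the two moduli problems, and in \S\ref{sec_comp} we identify them.

\section{Stable pairs and stable complexes}\label{sec_moduli}

Throughout, $(X,\omega)$ is a polarized nonsingular complex projective 4-fold, and
$$\Ch=(0,0,\gamma,\beta,\xi),\qquad \Ch'=(-1,0,\gamma,\beta,\xi)$$
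are vectors in $H^{2*}(X,\qq)$. We write $\Coh^{\le d}(X)$ for the coherent sheaves of dimension at most $d$, and $\Coh^{\ge 2}(X)$ for those with no nonzero subsheaf in $\Coh^{\le 1}(X)$.

The letter $T$ denotes a scheme of finite type over $\cc$, and $t$ denotes a closed point of $T$. We put $\sO:=\sO_{X\times T}$ and $X_t:=X\times\{t\}$. The derived restriction of a complex $K$ to $X_t$ is written $K_t$. When we say that a complex is a sheaf or a line bundle, we mean one placed in degree $0$.

\subsection{Moduli of pairs}

\begin{defn}\label{def_pair}
A stable pair is a morphism $s\colon\sO_X\to F$ with $F\in\Coh^{\le 2}(X)$ such that
$$\Hom(\Coh^{\le 1}(X),F)=0,\qquad \coker s\in\Coh^{\le 1}(X).$$
\end{defn}

We allow $F=0$, so that the case $\gamma=0$ need not be excluded. For $F\neq 0$ this is Le Potier's limit stability, for the following reason (cf.\ \cite[Lemma 1.3]{PT}). Let $r(G)$ be the leading coefficient of the Hilbert polynomial of $G$, and let $q\in\qq[m]$ have positive leading coefficient. A pure 2-dimensional sheaf $F$ with a nonzero section $s$ is $q$-stable if
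$$\frac{\chi(G(m))+\epsilon\, q(m)}{r(G)}<\frac{\chi(F(m))+q(m)}{r(F)},\qquad m\gg0,$$
for all $0\ne G\subsetneq F$. Here $\epsilon=1$ if $G\supset\operatorname{im}s$, and $\epsilon=0$ otherwise. The large $q$ limit is reached when $\deg q\ge 2$. The inequality is then automatic for $\epsilon=0$. For $\epsilon=1$, both it and its non-strict version are equivalent to $r(G)=r(F)$. So stability and semistability both mean $\dim\coker s\le 1$.

A \emph{family of stable pairs} over $T$ is a morphism $s\colon\sO\to F$, where $F$ is coherent and $T$-flat and every $(F_t,s_t)$ is a stable pair. An isomorphism of families is an isomorphism $f\colon F\to F'$ with $fs=s'$. Le Potier's space $P(X,\Ch)$ is the projective scheme representing the families with $\Ch(F_t)=\Ch$; see \cite{LeP}, and also \cite[Theorem 1.3]{BKP}.

\subsection{Polynomial stability in rank one}

The stability condition of \cite{GJL} has heart
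$$\sA^p=\langle\Coh^{\ge 2}(X)[1],\Coh^{\le 1}(X)\rangle.$$
Its objects are the $E\in D^b(X)$ with $H^{-1}(E)\in\Coh^{\ge2}(X)$, $H^0(E)\in\Coh^{\le1}(X)$, and no other cohomology. The central charge is
$$Z_P(E)(x)=\sum_{d=0}^4\rho_d\,\big(\omega^d\cdot\Ch_{4-d}(E)\big)\,x^d.$$
Here each $\rho_d/\rho_{d+1}$ has positive imaginary part. The numbers $\rho_0,\rho_1,-\rho_2,-\rho_3,-\rho_4$ have phases $\phi=\frac1\pi\arg$ in $(0,1]$, and
\begin{equation}\label{eq_phase}
\phi(-\rho_4)<\phi(\rho_0),\ \phi(\rho_1),\ \phi(-\rho_2),\ \phi(-\rho_3).
\end{equation}
For $0\neq E\in\sA^p$ and $x\gg0$, the phase of $Z_P(E)(x)$ lies in $(0,1]$ \cite[Theorem 3.2.2]{Bay}. The object $E$ is \emph{$Z_P$-stable} if, for each exact sequence $0\to A\to E\to B\to0$ in $\sA^p$ with $A,B\ne0$, the phase of $A$ is less than that of $B$ for $x\gg0$. For semistability, equality is allowed.

\begin{lem}\label{lem_stab}
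For $J\in\sA^p$ of rank $-1$, both $Z_P$-stability and $Z_P$-semistability are equivalent to the condition
\begin{equation}\label{eq_stab}
H^{-1}(J)\text{ is torsion free}\quad\text{and}\quad\Hom(\Coh^{\le1}(X),J)=0.
\end{equation}
\end{lem}

\begin{proof}
Suppose $0\ne E\in\sA^p$ has support of dimension $d$. The leading coefficient of $Z_P(E)$ is a positive multiple of $\rho_d$ if $d\le1$, and of $-\rho_d$ if $d\ge2$. Ranks are nonpositive on $\sA^p$. Hence in a sequence $0\to A\to J\to B\to0$ with $A,B\neq0$, exactly one of $A,B$ has rank $0$, and by \eqref{eq_phase} that one has the strictly larger phase.

So both notions say that $J$ has no nonzero subobject of rank $0$. By taking images, this means that $\Hom(A,J)=0$ for all $A\in\sA^p$ of rank $0$. These $A$ are the extensions of sheaves in $\Coh^{\le1}(X)$ by objects $G[1]$, where $G\in\Coh^{\ge2}(X)$ is a torsion sheaf. Finally, $\Hom(G[1],J)=\Hom(G,H^{-1}(J))$, and the torsion subsheaf of $H^{-1}(J)$ is one such $G$.
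\end{proof}

\subsection{Moduli of complexes}

By \cite[Theorem 2]{KM}, a perfect complex $I$ has a determinant line bundle $\det I$. It is functorial for isomorphisms in the derived category and commutes with pullback. For a line bundle $L$ there is a natural identification $\det L=L$.

Let $\sM^{Z_P}(X,\Ch')$ be the stack whose $T$-points are the perfect complexes $J$ on $X\times T$ such that every $J_t$ is a $Z_P$-semistable object of $\sA^p$ of class $\Ch'$. Its fiber over $\sO_X$, under the determinant map to the Picard stack, is $\sM^{Z_P}_{\sO_X}(X,\Ch')$.

We work with $I:=J[-1]$, which has rank $1$. A $T$-point of $\sM^{Z_P}_{\sO_X}(X,\Ch')$ is then such a complex $I$ together with a trivialization
$$\delta\colon\det I\xrightarrow{\ \sim\ }\sO.$$
A morphism $(I,\delta)\to(I',\delta')$ is an isomorphism $\varphi\colon I\to I'$ in $D^b(X\times T)$ with $\delta'\circ\det\varphi=\delta$.

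\section{Comparison of the moduli spaces}\label{sec_comp}

\subsection{The map to the determinant}\label{sec_det}

A closed subset $Z\subset X\times T$ has \emph{relative dimension} $\le d$ if $\dim(Z\cap X_t)\le d$ for all $t$. We apply the same term to a coherent sheaf through its support. Since $Z\to T$ is proper, its fiber dimension is upper semicontinuous, so the bound also holds over the nonclosed points of $T$. An open subset of $X\times T$ is \emph{large} if its complement has relative dimension $\le2$.

Depth is additive along flat local homomorphisms \cite[Proposition 1.2.16]{BH}, and the fibers of $X\times T\to T$ are regular. Hence $\sO$ has depth at least $4-d$ at every point of a closed subset $Z$ of relative dimension $\le d$. By \cite[Expos\'e III, \S3]{SGA2}, it follows that $\mathcal H^i_Z(\sO)=0$ and $\mathcal Ext^i(Q,\sO)=0$ for all $i<4-d$ and all coherent $Q$ supported on $Z$. We use two cases of this.
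\begin{itemize}
\item[(D1)] If $Q$ is coherent of relative dimension $\le1$, then $\Ext^i(Q,\sO)=0$ for $i\le2$.
\item[(D2)] If $j\colon U\hookrightarrow X\times T$ is large, then $\sO=j_*\sO_U$. Therefore $\Hom(G,\sO)=\Hom(G|_U,\sO_U)$ for every coherent sheaf $G$.
\end{itemize}

\begin{defn}
A perfect complex $I$ on $X\times T$ is admissible if $H^i(I)=0$ for $i\ge2$, the sheaf $H^1(I)$ has relative dimension $\le1$, and $I$ is a line bundle on some large open set $U$.
\end{defn}

\begin{prop}\label{prop_det}
Let $I$ be admissible and let $U$ be as above. Then both restriction maps
$$\Hom(I,\sO)\longrightarrow\Hom(I|_U,\sO_U)=\Hom(\det I|_U,\sO_U)\longleftarrow\Hom(\det I,\sO)$$
are bijective.
\end{prop}

\begin{proof}
Put $Q:=H^1(I)$. We have $\Hom(\tau^{\le0}I,\sO)=\Hom(H^0(I),\sO)$, so the triangle $\tau^{\le0}I\to I\to Q[-1]$ gives an exact sequence
$$\Ext^1(Q,\sO)\to\Hom(I,\sO)\to\Hom(H^0(I),\sO)\to\Ext^2(Q,\sO).$$
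The outer terms vanish by (D1). Now apply (D2) to $H^0(I)$ and to $\det I$.
\end{proof}

Thus morphisms $u\colon I\to\sO$ \emph{correspond} to morphisms $\delta\colon\det I\to\sO$, by the rule $u|_U=\delta|_U$. Large open sets are stable under finite intersection and under base change in $T$. So the correspondence is independent of $U$, and it is compatible with base change and with isomorphisms of complexes. Moreover, $\delta$ is an isomorphism if and only if $u|_U$ is, because an inverse of $\delta|_U$ extends by (D2).

\begin{lem}\label{lem_adm}
Let $I$ be a perfect complex on $X\times T$. If $I_t[1]$ is a $Z_P$-stable object of $\sA^p$ of rank $-1$, then $I$ is admissible over a neighborhood of $t$.
\end{lem}

\begin{proof}
A torsion free sheaf on $X$ is locally free outside codimension 2, so $I_t$ is admissible by Lemma \ref{lem_stab}.

Near a closed point $y\in X_t$, represent $I$ by a finite complex of free modules whose differentials vanish at $y$. This shows that $I$ is a line bundle near $y$ if and only if $I\otimes^L\cc(y)\cong\cc(y)$. It also shows that $y\in\bigcup_{i\ge k}\Supp H^i(I)$ if and only if $I\otimes^L\cc(y)$ has cohomology in some degree $\ge k$. Therefore the closed sets
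$$\bigcup_{i\ge2}\Supp H^i(I),\qquad\bigcup_{i\ge1}\Supp H^i(I),\qquad\{y: I\text{ is not a line bundle near }y\}$$
meet $X_t$ in the corresponding sets for $I_t$. These intersections are respectively empty, of dimension $\le1$, and of dimension $\le2$. By semicontinuity the same holds over a neighborhood of $t$.
\end{proof}

\subsection{Cones and stable pairs}

\begin{lem}\label{lem_cone}
Let $I\to\sO_X\xrightarrow{s}F\to I[1]$ be an exact triangle in $D^b(X)$, where $F$ is supported in dimension $\le2$. Then $I[1]$ is a $Z_P$-stable object of $\sA^p$ if and only if $F$ is a sheaf and $(F,s)$ is a stable pair.
\end{lem}

\begin{proof}
We have $H^i(F)\cong H^{i+1}(I)$ for $i\ne-1,0$, and an exact sequence
$$0\to H^{-1}(F)\to H^0(I)\to\sO_X\to H^0(F)\to H^1(I)\to0.$$
In particular, $H^{-1}(F)$ is the torsion subsheaf of $H^0(I)$. So $F$ is a sheaf exactly when $I$ is concentrated in degrees $0,1$ and $H^0(I)$ is torsion free. In that case $H^1(I)=\coker s$. By (D1), $\Hom(A,F)\cong\Hom(A,I[1])$ for $A\in\Coh^{\le1}(X)$. The conditions of Definition \ref{def_pair} now match those of Lemma \ref{lem_stab}.
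\end{proof}

We also need two standard facts about flat families. The first is the local form of \cite[Lemma 3.31]{Huy}.

\begin{lem}\label{lem_flat}
Let $F$ be a perfect complex on $X\times T$. If $F_t$ is a sheaf, then $F$ is a $T$-flat sheaf over a neighborhood of $t$.
\end{lem}

\begin{proof}
Since $X$ is proper, it suffices to work near $X_t$. There $H^i(F)=0$ for $i>0$ by Nakayama's lemma. Restricting the triangle $\tau^{<0}F\to F\to H^0(F)$ to $X_t$ shows that $\Tor_1^{\sO_T}(H^0(F),\cc(t))$ is a quotient of $H^{-1}(F_t)=0$. By the local criterion and the openness of flatness, $H^0(F)$ is $T$-flat near $X_t$. The same triangle then gives $(\tau^{<0}F)_t=0$, so $\tau^{<0}F$ vanishes near $X_t$.
\end{proof}

\begin{lem}\label{lem_rigid}
If $(F,s)$ is a family of stable pairs and $Q$ is coherent of relative dimension $\le1$, then $\Hom(Q,F)=0$.
\end{lem}

\begin{proof}
By purity, $\Hom(Q,F_t)=0$. By flatness, $F/\mathfrak m_t^kF$ is an iterated extension of copies of $F_t$. Hence the image of any morphism $Q\to F$ lies in $\mathfrak m_t^kF$ for all $k$ and $t$. It is zero by Krull's intersection theorem.
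\end{proof}

\subsection{The isomorphism of moduli spaces}\label{sec_iso}

Let $(F,s)$ be a family of stable pairs of class $\Ch$ over $T$. Put $I:=[\sO\xrightarrow{s}F]$, in degrees $0$ and $1$. This complex is perfect, because $F$ is $T$-flat and $X$ is nonsingular. The projection $u\colon I\to\sO$ fits into an exact triangle
\begin{equation}\label{eq_tri}
I\xrightarrow{u}\sO\xrightarrow{s}F\to I[1].
\end{equation}
It is an isomorphism on the complement of $\Supp F$, which is large, and $H^1(I)=\coker s$. So $I$ is admissible, and $u$ corresponds to a trivialization $\delta$ of $\det I$. By Lemma \ref{lem_cone}, the rules
$$\Phi(F,s):=(I,\delta),\qquad\Phi(f):=(\mathrm{id}_{\sO},f)$$
define a functor to $\sM^{Z_P}_{\sO_X}(X,\Ch')(T)$. It commutes with base change.

\begin{prop}\label{prop_equiv}
For every $T$, the functor $\Phi$ is an equivalence of groupoids.
\end{prop}

\begin{proof}
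Let $(I,\delta)$ be a $T$-point of $\sM^{Z_P}_{\sO_X}(X,\Ch')$. By Lemmas \ref{lem_stab} and \ref{lem_adm}, $I$ is admissible. Let $u\colon I\to\sO$ correspond to $\delta$, and complete it to a triangle \eqref{eq_tri}. The cone $F$ vanishes on a large open set. By Lemma \ref{lem_cone}, each $F_t$ is a sheaf and $(F_t,s_t)$ is a stable pair, of class $\Ch(\sO_X)+\Ch'=\Ch$. By Lemma \ref{lem_flat}, $F$ is a $T$-flat sheaf. The triangle gives an isomorphism $I\cong[\sO\to F]$ that respects the maps to $\sO$, and hence the trivializations. Thus $\Phi$ is essentially surjective.

Now let $\varphi\colon\Phi(F,s)\to\Phi(F',s')$ be a morphism, and put $Q:=\coker s$. By Proposition \ref{prop_det}, the equation $\delta'\circ\det\varphi=\delta$ means that $u'\varphi=u$. Completing $(\varphi,\mathrm{id}_\sO)$ to an isomorphism of triangles gives an isomorphism $f\colon F\to F'$ with $fs=s'$. Since $u'\circ(\varphi-\Phi(f))=0$, the difference $\varphi-\Phi(f)$ factors through $F'[-1]$. But
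$$\Hom(I,F'[-1])=\Hom(Q,F')=0$$
by Lemma \ref{lem_rigid}, so $\varphi=\Phi(f)$. Two choices of $f$ differ by a map that factors through $Q$, so the same vanishing shows that $f$ is unique.
\end{proof}

This proves the theorem of Gholampour, Jiang and Lo.

\begin{thm}\label{thm_main}
For every nonsingular projective 4-fold $X$ and all $\Ch=(0,0,\gamma,\beta,\xi)$ and $\Ch'=(-1,0,\gamma,\beta,\xi)$, sending a pair to its complex defines an isomorphism
$$P(X,\Ch)\xrightarrow{\ \sim\ }\sM^{Z_P}_{\sO_X}(X,\Ch').$$
In particular, the stack on the right is a projective scheme. \qed
\end{thm}

\begin{rmk}\normalfont
The dimensions enter \S\S\ref{sec_det}--\ref{sec_iso} only through the codimension bounds 3 and 2 in (D1) and (D2). Let $\dim X=n$ and $-1\le k\le n-3$. Replace the dimension bounds $1$ and $2$ by $k$ and $n-2$, and use the heart $\langle\Coh^{\ge k+1}(X)[1],\Coh^{\le k}(X)\rangle$. Take \eqref{eq_stab}, with $\Coh^{\le k}(X)$ in place of $\Coh^{\le1}(X)$, as the definition of a stable complex. Then Proposition \ref{prop_equiv} holds with the same proof. The case $(n,k)=(3,0)$ gives \cite[Theorem 2.7]{PT}. The cases $n\ge4$ and $k=-1,0,1$ include the three kinds of pairs in \cite{BKP}.
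\end{rmk}

\subsection{Openness of stability}

In \cite{GJL} the stack of stable objects is constructed as an open substack of the stack of complexes. We have not used this, and we now deduce it in rank one.

\begin{prop}\label{prop_open}
Let $I$ be a perfect complex of rank $1$ on $X\times T$. If $I_t[1]$ is a $Z_P$-stable object of $\sA^p$, then the same holds at all closed points of a neighborhood of $t$.
\end{prop}

\begin{proof}
Tensoring with a line bundle preserves $\sA^p$ and \eqref{eq_stab}. After replacing $I$ by $I\otimes(\det I)^{-1}$, we may therefore choose a trivialization $\delta$ of $\det I$. By Lemma \ref{lem_adm} we may shrink $T$ so that $I$ is admissible. Form the triangle \eqref{eq_tri} on the morphism $u$ corresponding to $\delta$.

By Lemma \ref{lem_cone}, $(F_t,s_t)$ is a stable pair. By Lemma \ref{lem_flat}, we may shrink $T$ so that $F$ is a flat sheaf. Purity is open in flat families \cite[Proposition 2.3.1]{HL}, and $\coker s=H^1(I)$ has relative dimension $\le1$. So $(F,s)$ is a family of stable pairs near $t$, and Lemma \ref{lem_cone} applies to its fibers.
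\end{proof}

By \cite[Theorem 4.2.1]{Lie}, the perfect complexes on $X$ with no negative self-extensions form an Artin stack locally of finite presentation over $\cc$. Objects of a heart have no negative self-extensions, and the Chern character is locally constant in families. Hence Proposition \ref{prop_open} makes $\sM^{Z_P}(X,\Ch')$ an open substack of this stack. Stacks locally of finite presentation are determined by their points over schemes of finite type, so Theorem \ref{thm_main} is an isomorphism with the algebraic stack defined in \cite{GJL}.

\end{document}
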